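\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\allowdisplaybreaks

\title{Two-sided higher order concentration inequalities\\ for bounded functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a bounded function of independent random variables whose differences of order $d$ have operator norm at most $L_d$. We determine the $L^p$ norms of $f$, for all $p\ge2$, up to a factor $C^d$ and an additive error of order $p^{d/2}L_d$. The formula involves only first moments of the differences of order less than $d$, tested against adapted directions. Nothing is assumed about the distributions, and $f$ may take values in a Banach space.

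The method also sharpens the multilevel inequality of G\"otze, Sambale and Sinulis. Their factor $d^{-2}$ in the exponent becomes $k^2$ at level $k$, which is the optimal order, and the difference tensors keep their signs. Applications include a Bernstein inequality with the true variance and an extension of Bonami's inequality beyond functions of low degree. We also improve the corresponding bound under a logarithmic Sobolev inequality.
\end{abstract}

\section{Introduction}

Concentration inequalities bound the fluctuations of a function of many random variables by its sensitivity to each of them; see \cite{BLM}. In their classical form they need a uniform bound on the gradient, which is too much to ask even of quadratic forms. \emph{Higher order} concentration inequalities require a uniform bound only at some order $d$, and use the lower order derivatives on average.

For polynomials the theory is very precise. After the hypercontractive estimates of Bonami \cite{Bon}, Borell \cite{Bor} and Arcones and Gin\'e \cite{AG} described the moments of Gaussian chaoses by expected operator norms, and Lata{\l}a \cite{La} found a deterministic two-sided formula. Related bounds hold for $U$-statistics \cite{Ad} and for polynomials in sub-Gaussian variables \cite{AW}. Recently Meller \cite{Mel}, extending \cite{AL} to all orders, obtained two-sided estimates for decoupled chaoses in symmetric variables with regular moment growth. Zhao \cite{Zh} carried these over to Banach spaces.

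For general functions the known higher order inequalities are upper bounds. Smooth functions were treated in \cite{AW}, and bounded functions of independent variables in \cite{BGS}. G\"otze, Sambale and Sinulis \cite[Theorem 1]{GSS} replaced the Hilbert--Schmidt norms of \cite{BGS} by operator norms and proved
\begin{equation}\label{eq:GSS}
\PP(|f-\E f|\ge t)\le2\exp\Big(-\frac1{217d^2}\min_{k=1,\dots,d}\Big(\frac t{B_k}\Big)^{2/k}\Big).
\end{equation}
Here $\hh^{(k)}f$ is the tensor whose entry at distinct indices $i_1,\dots,i_k$ is the largest absolute value of a mixed difference of $f$ in these coordinates, its other entries being zero. The constants are $B_k=\E|\hh^{(k)}f|_\op$ for $k<d$ and $B_d=\||\hh^{(d)}f|_\op\|_\infty$. They proved a similar inequality under a logarithmic Sobolev inequality (LSI). Adamczak, Polaczyk and Strzelecki \cite{APS} later obtained higher order concentration under the weaker modified LSI. For $d=2$, Maurer \cite{Mau} gave a Bernstein-type bound in terms of the Efron--Stein variance proxy and a Hilbert--Schmidt type interaction functional.

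The bound \eqref{eq:GSS} can be far from the truth even if the differences of order $d$ are small. Let $X_i$ be independent signs, let $I_1,\dots,I_N$ be disjoint sets of size $m\ge2$, and put
\begin{equation}\label{eq:parity}
f=\sum_{j=1}^N\prod_{i\in I_j}X_i .
\end{equation}
This is a sum of $N$ independent signs, but $B_1^2=4Nm$. Nor can the lower order terms be read off from the low degree part of $f$, which vanishes. So one would like to know what the correct lower order terms are.

We answer this question for all independent random variables and all $d$. The expected operator norm of a derivative is the result of testing it against a direction that may depend on all of $X$. We show that one only has to test against directions whose $i$-th component depends on $X_1,\dots,X_i$, and that the resulting bound can be reversed.

Instead of iterating a first order moment inequality, we apply Taylor's formula once, along a coupling. The coupling is Marton's \cite{Mar}, modified to allow killing. The use of adapted perturbations is inspired by the variational formulas on Wiener space \cite{BD,Leh}. Two auxiliary steps are discrete forms of classical facts on BMO martingales, namely the energy inequality \cite{Gar} and the reverse H\"older inequality \cite{Kaz}. We prove both.

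\medskip\noindent\textbf{Notations.}
The vector $X=(X_1,\dots,X_n)$ has law $\mu$ on a product $\mathcal Y=\X_1\times\dots\times\X_n$ of standard Borel spaces, and $\mu_i$ is the law of $X_i$. We write $x_{<i}=(x_1,\dots,x_{i-1})$, and $x^{i\to y}$ is $x$ with its $i$-th coordinate replaced by $y$. The function $f$ is always bounded and measurable, with values in $\mathbb R$ or in a separable Banach space $\B$, and $\|f\|_p=(\E\|f(X)\|_\B^p)^{1/p}$. The exponent conjugate to $p$ is $p'$. The letters $c,C$ denote positive absolute constants and $C_d$ a constant depending only on $d$. The symbols $\asymp$ and $\asymp_d$ denote two-sided bounds with such constants.

\subsection{Main results}

A \emph{direction} is a family $\eta=(\eta_1,\dots,\eta_n)$, where $\eta_i=\eta_i^+-\eta_i^-$ is a finite signed measure on $\X_i$ of total mass zero. Put $\|\eta_i\|=\eta_i^+(\X_i)$ and $|\eta|^2=\sum_i\|\eta_i\|^2$. The differences of order $k$ form the multilinear map
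\[
\nabla^kf(x)[\eta^1,\dots,\eta^k]=\sum_{i_1,\dots,i_k\text{ distinct}}\int f(x^{i_1\to y_1,\dots,i_k\to y_k})\,d\eta^1_{i_1}(y_1)\cdots d\eta^k_{i_k}(y_k).
\]
We abbreviate $\nabla^kf(x)[\eta]=\nabla^kf(x)[\eta,\dots,\eta]$, with $\nabla^0f(x)[\eta]=f(x)$, and set
\[
|\nabla^kf(x)|_\op=\sup_{|\eta^1|,\dots,|\eta^k|\le1}\|\nabla^kf(x)[\eta^1,\dots,\eta^k]\|_\B,\qquad L_d=\sup_{x}|\nabla^df(x)|_\op .
\]
Every $\eta_i$ is $\|\eta_i\|$ times an average of differences $\delta_y-\delta_z$ of point masses. So it suffices to take the supremum over multiples of such differences. This shows that $|\nabla^kf|_\op$ is universally measurable and, for real $f$, that
\begin{equation}\label{eq:compare}
|\nabla^kf|_\op\le|\hh^{(k)}f|_\op .
\end{equation}
The left-hand side retains cancellations. For example, if $f(x)=\langle Ax,x\rangle$ on $[-1,1]^n$ with $A$ symmetric and zero on the diagonal, then $L_2\le8|A|_\op$, whereas $\hh^{(2)}f$ only sees the matrix $(|A_{ij}|)$.

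Now let $X_1,\dots,X_n$ be independent. Let $U_1,\dots,U_n$ be independent uniform variables, independent of $X$, and let $\F_i=\sigma(X_j,U_j:j\le i)$. A random direction is \emph{adapted} if each $\eta_i$ is $\F_i$-measurable. Its \emph{intensities} $w_i$, when they exist, are the random functions on $\X_i$ defined by
\[
\E[\eta_i^++\eta_i^-\mid\F_{i-1}]=w_i\,\mu_i .
\]
For $p\ge2$ and $v\ge-1$ put
\[
\psi_p(v)=\frac{(1+v)^{p'}-1-p'v}{p'(p'-1)},\qquad\psi_\infty(v)=(1+v)\log(1+v)-v .
\]
We call an adapted direction \emph{$p$-admissible} if its intensities exist and, almost surely for every $i$,
\begin{equation}\label{eq:adm}
\|\eta_i\|\le1\qquad\text{and}\qquad\E\Big[\sum_{j\ge i}\Big(\|\eta_j\|^2+\int\psi_p(w_j)\,d\mu_j\Big)\Bigm|\F_{i-1}\Big]\le p .
\end{equation}
The first term of the sum measures the Euclidean length of $\eta$. The second is the price of moving mass to unlikely values. Finally, define
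\[
\Lambda_k(p)=\sup\big\{\E\|\nabla^kf(X)[\eta]\|_\B:\ \eta\text{ is $p$-admissible}\big\},
\]
so that $\Lambda_0(p)=\|f\|_1$.

\begin{theorem}\label{thm:main}
Let $X$ have independent components and let $f:\mathcal Y\to\B$ be bounded and measurable. For all $d\ge1$ and $p\ge2$,
\begin{align}
\|f\|_p&\le\sum_{k=0}^{d-1}\frac{3^k}{k!}\Lambda_k(p)+\frac{(2p)^{d/2}}{\sqrt{d!}}L_d,\label{eq:upper}\\
\sum_{k=0}^{d-1}\frac{\Lambda_k(p)}{k!}&\le C^d\Big(\|f\|_p+\frac{p^{d/2}}{\sqrt{d!}}L_d\Big).\label{eq:lower}
\end{align}
\end{theorem}

Applying this to $f-\E f$ changes only $\Lambda_0$, and gives
\[
\|f-\E f\|_p+p^{d/2}L_d\ \asymp_d\ \|f-\E f\|_1+\sum_{k=1}^{d-1}\Lambda_k(p)+p^{d/2}L_d .
\]
Thus no moment inequality containing the remainder $p^{d/2}L_d$ can improve on \eqref{eq:upper}, for any single $f$, $\mu$ and $p$, by more than a factor depending on $d$. If $f$ is a sum of functions of fewer than $d$ variables each, such as a $U$-statistic of order less than $d$, then $L_d=0$ and there is no remainder. Suprema of finite families of functions are included by taking $\B=\ell^\infty_N$.

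The formula is variational. For the chaoses considered in \cite{La,Mel,Zh}, the formulas given there are more explicit, and we do not reprove them. Explicit consequences of our approach are given in Section~\ref{sec:appl} and in the next theorem. Put
\[
b_k=\E|\nabla^kf(X)|_\op\quad(1\le k<d),\qquad b_d=L_d .
\]

\begin{theorem}\label{thm:tail}
Let $X$ have independent components and let $f$ be real-valued, bounded and measurable. For all $d\ge1$ and $t>0$,
\begin{equation}\label{eq:tail}
\PP(|f-\E f|\ge t)\le2\exp\Big(-\frac1{180}\min_{k=1,\dots,d}k^2\Big(\frac t{b_k}\Big)^{2/k}\Big).
\end{equation}
The same holds with $B_k$ in place of $b_k$. If \eqref{eq:tail} holds in this generality with positive numbers $\gamma_k$ in place of $k^2/180$, then $\gamma_k\le2k^2$ for all $k$.
\end{theorem}

This improves \eqref{eq:GSS} for every $d$, by a factor of more than $k^2d^2$ in the exponent at level $k$.

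For dependent variables, let the sets $\X_i$ be finite. As in \cite{GSS}, we say that $X$ satisfies a $\mathfrak d$-LSI$(\sigma^2)$ if, for all real functions $g$,
\[
\Ent_\mu(g^2):=\E g^2\log g^2-\E g^2\log\E g^2\le2\sigma^2\sum_{i=1}^n\E\Var(g\mid X_j,\,j\ne i).
\]
Examples discussed in \cite{GSS} include Ising models and exponential random graph models under weak dependence conditions.

\begin{theorem}\label{thm:LSI}
If $X$ satisfies a $\mathfrak d$-LSI$(\sigma^2)$, then for all real $f$, all $d\ge1$ and all $r\ge1$,
\[
\PP\Big(|f-\E f|>\sum_{k=1}^d\frac{\big(4\sigma(3r+\sqrt k)\big)^k}{k!}\,b_k\Big)\le e^{-r^2}.
\]
\end{theorem}

The coefficient of $b_k$ is at most $(C\sigma r)^k/\sqrt{k!}$, so the loss $d^2$ in \cite[Theorem 2]{GSS} disappears. For $k\le r^2$ the coefficient is at most $(C\sigma r)^k/k!$, which corresponds to the factor $k^2$ in \eqref{eq:tail}. We do not know an analogue of the lower bound \eqref{eq:lower} for dependent variables.

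\subsection{Outline}
Section~\ref{sec:appl} states two applications. Theorems~\ref{thm:main}--\ref{thm:LSI} are proved in Section~\ref{sec:proofs}, and the applications in Section~\ref{sec:applproofs}.

\section{Applications}\label{sec:appl}

In this section $f$ is real-valued and $X$ has independent components.

\subsection{Bernstein's inequality with the true variance}

For $d=2$, the correct constant in the Gaussian regime is the variance itself.

\begin{corollary}\label{cor:bern}
Let $V=\Var f(X)$ and $K=L_2+\sup_{x,i,y}|f(x)-f(x^{i\to y})|$. For all $q>0$,
\begin{equation}\label{eq:bern}
\PP\big(|f-\E f|>4\sqrt{Vq}+10Kq\big)\le2e^{-q}.
\end{equation}
Moreover, $\|f-\E f\|_p+Kp\asymp\sqrt{Vp}+Kp$ for all $p\ge2$.
\end{corollary}

Maurer \cite{Mau} also has a version involving $V$, but with the square of his Hilbert--Schmidt type functional added to $V$. For the function \eqref{eq:parity} we have $V=N$ and $K=4m-2$. Hence \eqref{eq:bern} gives the correct order $\sqrt{Nq}$ for $1\le q\le N/m^2$, while \eqref{eq:GSS} and \cite{Mau} give at best $\sqrt{Nmq}$.

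\subsection{The Boolean hypercube}

Let $X$ be uniform on $\{-1,1\}^n$. We identify $f$ with its multilinear extension and write $\partial^{(k)}f$ for the tensor of partial derivatives of order $k$. Then $L_d=2^d\max_x|\partial^{(d)}f(x)|_\op$, the maximum being over the hypercube. In this case the admissible directions can be replaced by a simpler class. Let
\[
\lambda_k(p)=\sup\big|\E\langle\partial^{(k)}f(X),a^{\otimes k}\rangle\big|,
\]
where the supremum is over all random vectors $a$ with $a_i=a_i(X_1,\dots,X_i)\in[-1,1]$ and $\sum_ia_i^2\le p$.

\begin{corollary}\label{cor:cube}
For all $f:\{-1,1\}^n\to\mathbb R$, $d\ge1$ and $p\ge2$,
\begin{equation}\label{eq:cube}
\|f-\E f\|_p+p^{d/2}L_d\ \asymp_d\ \sum_{k=1}^{d-1}\lambda_k(p)+p^{d/2}L_d .
\end{equation}
Consequently, for all $q\ge p\ge2$,
\begin{equation}\label{eq:bonami}
\|f-\E f\|_q\le C_d\Big((q/p)^{(d-1)/2}\|f-\E f\|_p+q^{d/2}L_d\Big).
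\end{equation}
\end{corollary}

If $f$ has degree less than $d$, then $L_d=0$ and \eqref{eq:bonami} is Bonami's inequality up to the constant. So that inequality is stable under a bound on the derivatives of order $d$, even if the whole spectrum of $f$ lies in high degrees. For $d=p=2$ we obtain a Hanson--Wright inequality for arbitrary functions on the hypercube:
\[
\|f-\E f\|_q\le C\Big(\sqrt{q\Var f}+q\max_x|\partial^{(2)}f(x)|_\op\Big).
\]

\section{Moment and tail inequalities: Proofs}\label{sec:proofs}

Until Section~\ref{sec:LSI}, the components of $X$ are independent. For $p\in[2,\infty]$ we have $\psi_p(0)=\psi_p'(0)=0$, and $\psi_p''(v)=(1+v)^{p'-2}$ is positive and nonincreasing. Therefore
\begin{equation}\label{eq:psi}
\begin{gathered}
\frac{v^2}{2(1+v)}\le\psi_p(v)\le\frac{v^2}2\quad(v\ge0),\qquad\psi_p(v)\le v^2\quad(-\tfrac12\le v\le0),\\
\psi_p(|v|)\le\psi_p(v),\qquad\psi_p(\varepsilon v)\le\varepsilon\psi_p(v)\quad(v\ge-1,\ 0\le\varepsilon\le1).
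\end{gathered}
\end{equation}

\subsection{Taylor's formula along a coupling}

\begin{lemma}\label{lem:taylor}
Let $\eta$ be a direction, and let $\pi_i$ and $\pi_i+\eta_i$ be probability measures on $\X_i$ for all $i$. Then
\[
\Big\|\int f\,d\bigotimes_i(\pi_i+\eta_i)-\sum_{k=0}^{d-1}\frac1{k!}\int\nabla^kf(x)[\eta]\,d\bigotimes_i\pi_i(x)\Big\|_\B\le\frac{L_d|\eta|^d}{d!}.
\]
\end{lemma}

\begin{proof}
The function $\varphi(s)=\int f\,d\bigotimes_i(\pi_i+s\eta_i)$ is a polynomial. The term of $\nabla^kf(x)[\eta]$ indexed by $i_1,\dots,i_k$ does not depend on $x_{i_1},\dots,x_{i_k}$. So the product rule gives
\[
\varphi^{(k)}(s)=\int\nabla^kf(x)[\eta]\,d\bigotimes_i(\pi_i+s\eta_i)(x).
\]
For $s\in[0,1]$ this is an integral against a probability measure, whence $\|\varphi^{(d)}(s)\|_\B\le L_d|\eta|^d$. Now use Taylor's formula.
\end{proof}

In the next lemma, $\rho_i$ is a function of $(y_1,\dots,y_i)$. Integrals $d\mu_i$ are taken in its last argument, and the other arguments are evaluated at $Y_{<i}$.

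\begin{lemma}\label{lem:coupling}
Let $\rho_i\ge0$ be measurable functions on $\X_1\times\dots\times\X_i$ such that $m_i:=\int\rho_i\,d\mu_i\le1$ everywhere. There are a random vector $Y$ in $\mathcal Y$, a stopping time $\kappa\in\{1,\dots,n,\infty\}$ and an adapted direction $\eta$ with the following properties.
\begin{enumerate}
\item[(a)] $\PP(\kappa=i\mid\F_{i-1})=\one_{\{\kappa\ge i\}}(1-m_i)$, and the measure $\PP(Y\in\cdot\,,\kappa=\infty)$ has density $\prod_i\rho_i$ with respect to $\mu$.
\item[(b)] $\|\eta_i\|\le(1-1/\rho_i(Y_1,\dots,Y_i))_+$. The intensities exist and, for every $p\in[2,\infty]$,
\[
\max\Big(\int\psi_p(w_i)\,d\mu_i,\ \tfrac12\E[\|\eta_i\|^2\mid\F_{i-1}]\Big)\le\one_{\{\kappa\ge i\}}\int\psi_p(\rho_i-1)\,d\mu_i .
\]
\item[(c)] Almost surely,
\[
\Big\|f(Y)-\sum_{k=0}^{d-1}\frac1{k!}\E\big[\nabla^kf(X)[\eta]\bigm|Y,\kappa\big]\Big\|_\B\le\frac{L_d|\eta|^d}{d!}.
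\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_i^+=\int(\rho_i-1)_+\,d\mu_i$ and $\beta_i^-=\int(1-\rho_i)_+\,d\mu_i$, so that $\beta_i^--\beta_i^+=1-m_i\ge0$. Put $\alpha_i=(1-1/\rho_i)_+$ and $\theta_i=(1-\rho_i)_+\mu_i/\beta_i^-$, with $\theta_i=\mu_i$ if $\beta_i^-=0$.

We construct $Y_i$ from $X_i$ recursively, using $U_i$ for all random choices. Suppose that $\kappa\ge i$. With probability $\min(1,\rho_i(Y_{<i},X_i))$ set $Y_i=X_i$. Otherwise, with probability $\beta_i^+/\beta_i^-$ draw $Y_i$ from $(\rho_i-1)_+\mu_i/\beta_i^+$, and with the remaining probability set $\kappa=i$. For $i\ge\kappa$ set $Y_i=X_i$. Define
\[
\eta_i=\one_{\{\kappa>i\}}\,\alpha_i(Y_1,\dots,Y_i)\,(\delta_{Y_i}-\theta_i).
\]

Given $\F_{i-1}$, on $\{\kappa\ge i\}$, the event $\{\kappa=i\}$ has probability $\beta_i^--\beta_i^+$. The conditional law of $(Y_i,X_i)$, restricted to $\{\kappa>i\}$, is
\begin{multline*}
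\min(1,\rho_i(y))\,\mu_i(dy)\,\delta_y(dx)+(\rho_i(y)-1)_+\,\mu_i(dy)\,\theta_i(dx)\\
=\rho_i(y)\,\mu_i(dy)\,\big[(1-\alpha_i(y))\delta_y+\alpha_i(y)\theta_i\big](dx).
\end{multline*}
This proves (a). On $\{\kappa\ge i\}$ it also gives
\[
\E[\eta_i^++\eta_i^-\mid\F_{i-1}]\le(\rho_i-1)_+\mu_i+\beta_i^+\theta_i\le|\rho_i-1|\,\mu_i,\qquad
\E[\|\eta_i\|^2\mid\F_{i-1}]\le\int\frac{(\rho_i-1)_+^2}{\rho_i}\,d\mu_i .
\]
Hence (b) follows from \eqref{eq:psi}.

The conditional law of the $i$-th step depends on the past only through $Y_{<i}$ and $\one_{\{\kappa\ge i\}}$. Multiplying these kernels, we see that given $(Y,\kappa)$ the variables $X_i$ are independent, with laws $\pi_i=\delta_{Y_i}-\eta_i$. Since $\eta$ is a function of $(Y,\kappa)$, Lemma~\ref{lem:taylor} yields (c).
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\eta$ be adapted, with $\|\eta_i\|\le1$ and $\E[\sum_{j\ge i}\|\eta_j\|^2\mid\F_{i-1}]\le H$ for all $i$. Then $\E|\eta|^d\le\sqrt{d!}\,(H+1)^{d/2}$.
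\end{lemma}

\begin{proof}
We have $|\eta|^{2d}\le d!\sum_{i_1\le\dots\le i_d}\|\eta_{i_1}\|^2\cdots\|\eta_{i_d}\|^2$ and $\E[\sum_{j\ge i}\|\eta_j\|^2\mid\F_i]\le H+1$. Summing over $i_d,i_{d-1},\dots,i_1$ in turn gives $\E|\eta|^{2d}\le d!\,(H+1)^d$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
We may assume that $\|f\|_p>0$. Let $h_i(y_1,\dots,y_i)$ be the integral of $\|f\|_\B^p$ over the last $n-i$ coordinates. Put
\[
\rho_i=(h_i/h_{i-1})^{1/p'},
\]
with $\rho_i=1$ where $h_{i-1}=0$. Then $\int\rho_i^{p'}d\mu_i=1$. It follows that $m_i\le1$ and
\[
\int\psi_p(\rho_i-1)\,d\mu_i=(p-1)(1-m_i).
\]
Take $Y,\kappa,\eta$ from Lemma~\ref{lem:coupling}. The right-hand side in (b) equals $(p-1)\PP(\kappa=i\mid\F_{i-1})$, and the events $\{\kappa=i\}$ are disjoint. Hence the conditional expectation in \eqref{eq:adm} is at most $3(p-1)$, and $\eta/3$ is $p$-admissible by \eqref{eq:psi}. Also, Lemma~\ref{lem:energy} applies with $H=2(p-1)$.

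Almost everywhere, $\prod_i\rho_i=\|f\|_\B^{p-1}/\|f\|_p^{p-1}$. So (a) and (c) give
\[
\|f\|_p=\E\big[\|f(Y)\|_\B\one_{\{\kappa=\infty\}}\big]\le\E\|f(Y)\|_\B\le\sum_{k=0}^{d-1}\frac{\E\|\nabla^kf(X)[\eta]\|_\B}{k!}+\frac{L_d\,\E|\eta|^d}{d!},
\]
which implies \eqref{eq:upper}.
\end{proof}

\subsection{The lower bound}

We first show that a small adapted perturbation of $\mu$ has a density which is bounded in $L^{p'}$.

\begin{lemma}\label{lem:density}
Let $p\in[2,\infty)$, and let $Z=(Z_1,\dots,Z_n)$ be adapted to a filtration $(\mathcal G_i)$. Suppose that the conditional law of $Z_i$ given $\mathcal G_{i-1}$ is $(1+v_i)\mu_i$, where $v_i\ge-\frac12$, and that for all $i$
\[
\E\Big[\sum_{j\ge i}\int\psi_p(v_j)\,d\mu_j\Bigm|\mathcal G_{i-1}\Big]\le\frac p{16}.
\]
Then $\E\|f(Z)\|_\B\le2\|f\|_p$.
\end{lemma}

\begin{proof}
Let $D_i=\prod_{j\le i}(1+v_j(Z_j))$, with $D_0=1$, and $d\mathbb Q=D_n^{-1}d\PP$. Then $\mathbb Q$ is a probability measure under which $Z$ has law $\mu$ and $(D_i)$ is a martingale. By H\"older's inequality it suffices to show that
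\[
J:=\E_{\mathbb Q}D_n^{p'}=\E D_n^{p'-1}\le2 .
\]
Put $c_i=p'(p'-1)\int\psi_p(v_i)\,d\mu_i$, so that $\E[(1+v_i(Z_i))^{p'-1}\mid\mathcal G_{i-1}]=1+c_i$. Since $p'(p'-1)p=(p')^2\le4$, we have $\E[\sum_{j\ge i}c_j\mid\mathcal G_{i-1}]\le\frac14$. In particular $c_i\le\frac14$, and $J$ is finite.

Let $\xi_i=\max_{j\le i}D_j^{p'-1}$ and $\xi_{-1}=0$. Summation by parts gives
\[
J=1+\sum_{i=1}^n\E\big[D_{i-1}^{p'-1}c_i\big]\le1+\sum_{i=1}^n\E\Big[(\xi_{i-1}-\xi_{i-2})\sum_{j\ge i}c_j\Big]\le1+\tfrac14\E\xi_n .
\]
By H\"older's inequality and Doob's inequality in $L^{p'}(\mathbb Q)$,
\[
\E\xi_n=\E_{\mathbb Q}[D_n\xi_n]\le J^{1/p'}\Big(\E_{\mathbb Q}\max_jD_j^{p'}\Big)^{1/p}\le p^{1/(p-1)}J\le2J .
\]
Hence $J\le1+J/2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\eta$ be $p$-admissible, and put $a_i=\|\eta_i\|$ and $\varepsilon=1/16$. For $s,t\in\mathbb R$ consider the direction
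\[
\zeta_i(s,t)=s(\eta_i^+-a_i\delta_{X_i})+t(\eta_i^--a_i\delta_{X_i}),
\]
and note that $\zeta(1,-1)=\eta$.

Fix $s,t\in[0,\varepsilon]$. Then $|\zeta(s,t)|\le|\eta|/8$, and $\delta_{X_i}+\zeta_i(s,t)$ is a probability measure. Draw $Z_i$ from this measure, using fresh independent randomness for each $i$, and let $\mathcal G_i=\F_i\vee\sigma(Z_1,\dots,Z_i)$. For $\F_n$-measurable variables, conditioning on $\mathcal G_{i-1}$ is the same as conditioning on $\F_{i-1}$. So the conditional law of $Z_i$ given $\mathcal G_{i-1}$ is $(1+v_i)\mu_i$ with
\[
-2\varepsilon\bar a_i\le v_i\le\varepsilon w_i,\qquad\bar a_i(x)=\E[a_i\mid\F_{i-1},X_i=x]\in[0,1].
\]
By \eqref{eq:psi} and Jensen's inequality,
\[
\int\psi_p(v_i)\,d\mu_i\le\varepsilon\int\psi_p(w_i)\,d\mu_i+4\varepsilon^2\,\E[a_i^2\mid\F_{i-1}].
\]
In view of \eqref{eq:adm}, Lemma~\ref{lem:density} applies and gives $\E\|\E[f(Z)\mid\F_n]\|_\B\le2\|f\|_p$.

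Now consider the random $\B$-valued polynomial
\[
P(s,t)=\sum_{k=0}^{d-1}\frac1{k!}\nabla^kf(X)[\zeta(s,t)].
\]
Lemma~\ref{lem:taylor} with $\pi_i=\delta_{X_i}$ shows that $P(s,t)$ is within $L_d(|\eta|/8)^d/d!$ of $\E[f(Z)\mid\F_n]$. Using Lemma~\ref{lem:energy} with $H=p$, we obtain
\[
\E\|P(s,t)\|_\B\le R:=2\|f\|_p+\frac{p^{d/2}}{\sqrt{d!}}L_d\qquad(s,t\in[0,\varepsilon]).
\]

It remains to extract the coefficients. By Lagrange interpolation,
\[
P(s,t)=\sum_{j,l=0}^dP\Big(\frac j{16d},\frac l{16d}\Big)\ell_j(s)\ell_l(t),\qquad\ell_j(s)=\prod_{\substack{0\le l\le d\\ l\ne j}}\frac{16ds-l}{j-l}.
\]
The absolute values of the coefficients of $\ell_j$ add up to at most $(17d)^d/(j!\,(d-j)!)$. The sum of these bounds over $j$ is $(34d)^d/d!\le(34e)^d$. The homogeneous part of $P$ of degree $k$, evaluated at $(1,-1)$, is $\nabla^kf(X)[\eta]/k!$. Therefore
\[
\frac1{k!}\E\|\nabla^kf(X)[\eta]\|_\B\le(34e)^{2d}R\qquad(0\le k<d).
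\]
Take the supremum over $\eta$ and sum over $k$.
\end{proof}

\subsection{Multilevel tail bounds}

For real $f$, a different choice of the $\rho_i$ bounds $|\eta|$ almost surely and moves the absolute value outside the expectation. Let $M_i(x_1,\dots,x_i)$ be the integral of $f-\E f$ over the last $n-i$ coordinates.

\begin{proposition}\label{prop:stop}
Let $f$ be real-valued, let $t,q>0$, and suppose that $\PP(|f-\E f|\ge t)\ge2e^{-q}$. Then there is an adapted direction $\eta$ with
\[
\|\eta_i\|\le1,\qquad|\eta|^2\le8q+1,\qquad\E\sum_i\int\psi_\infty(w_i)\,d\mu_i\le q
\]
such that
\begin{equation}\label{eq:stop}
\frac t2\le\sum_{k=1}^{d-1}\frac{|\E\nabla^kf(X)[\eta]|}{k!}+\frac{(8q+1)^{d/2}}{d!}L_d .
\end{equation}
\end{proposition}

\begin{proof}
On $\mathcal Y$ define $T=\inf\{i:|M_i|\ge t\}$, so that $\mu(T\le n)\ge2e^{-q}$. Replacing $f$ by $-f$ if necessary, we may assume that $A=\{T\le n,\ M_T\ge t\}$ has measure at least $e^{-q}$.

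Let $h_i$ be the integral of $\one_A$ over the last $n-i$ coordinates, and let $r_i=h_i/h_{i-1}$, with $r_i=1$ where $h_{i-1}=0$. Then $\nu=\mu(\cdot\mid A)$ has density $\prod_ir_i$, and $r_i=1$ for $i>T$. Writing $\E_\nu$ for the integral against $\nu$, we have
\begin{equation}\label{eq:chain}
\E_\nu\sum_i\int\psi_\infty(r_i-1)\,d\mu_i=\E_\nu\sum_i\log r_i=\log\frac1{\mu(A)}\le q .
\end{equation}
By \eqref{eq:psi}, the functions $\alpha_i=(1-1/r_i)_+$ therefore satisfy $\E_\nu\sum_i\alpha_i^2\le2q$. Let $\tau$ be the first $i$ with $\sum_{j\le i}\alpha_j^2>8q$, and $\tau=n$ if there is none. Markov's inequality gives $\nu(\tau=n)\ge\frac34$.

Apply Lemma~\ref{lem:coupling} with $\rho_i=r_i$ for $i\le\tau$ and $\rho_i=1$ for $i>\tau$. The event $\{i\le\tau\}$ depends only on the first $i-1$ coordinates. Hence $m_i=1$, and $\kappa=\infty$ almost surely. The three bounds on $\eta$ follow from (b), the definition of $\tau$ and \eqref{eq:chain}.

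The vector $Y$ follows the transition laws of $\nu$ up to time $\tau\wedge T$, and those of $\mu$ afterwards. Under $\nu$ we have $M_{\tau\wedge T}\ge t$ if $\tau\ge T$, which is the case if $\tau=n$, and $M_{\tau\wedge T}>-t$ otherwise. Thus
\[
\E f(Y)-\E f(X)=\E_\nu M_{\tau\wedge T}\ge\tfrac34t-\tfrac14t=\tfrac12t .
\]
Taking expectations in (c) gives \eqref{eq:stop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $q$ be finite with $\log2<q\le\frac1{180}\min_kk^2(t/b_k)^{2/k}$; if there is no such $q$, the claim is trivial. Suppose that $\PP(|f-\E f|\ge t)\ge2e^{-q}$. Since $8q+1\le9.45q$ and $9.45/180<0.23^2$, inequality \eqref{eq:stop} yields
\[
\frac t2\le\sum_{k=1}^d\frac{(9.45q)^{k/2}}{k!}b_k\le t\sum_{k\ge1}\frac{(0.23k)^k}{k!}.
\]
The ratio of consecutive terms of this series is at most $0.23e$. Its sum is therefore at most
\[
0.23+2(0.23)^2+\frac{4.5(0.23)^3}{1-0.23e}<0.49,
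\]
a contradiction. This proves \eqref{eq:tail}.

The version with $B_k$ follows from \eqref{eq:compare}. If $\hh^{(k)}f$ is defined by essential suprema, as in \cite{GSS}, we argue by approximation. Let $\mathcal A$ be generated by a product of finite partitions of the $\X_i$, and regard $f_{\mathcal A}=\E[f\mid\mathcal A]$ as a function of the cells of positive measure. Its mixed differences are averages of those of $f$, so $|\nabla^kf_{\mathcal A}|_\op\le\E[|\hh^{(k)}f|_\op\mid\mathcal A]$. Apply \eqref{eq:tail} to $f_{\mathcal A}$ and let $f_{\mathcal A}\to f$ in $L^1$.

For the last assertion, let $X_i$ be independent signs and $f_n=n^{-d/2}\sum_{|S|=d}\prod_{i\in S}X_i$. By orthogonality, the Hilbert--Schmidt norm of $\partial^{(k)}f_n$ has second moment at most $n^kn^{-d}n^{d-k}=1$, and for $k=d$ this tensor is constant. Hence $b_k\le2^k$ for all $k\le d$. As $n\to\infty$, $f_n$ converges in law to $H_d(G)/d!$, where $G$ is standard normal and $H_d$ is the monic Hermite polynomial. The assumed inequality thus gives, for all large $t$,
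\[
\PP(|H_d(G)|>d!\,t)\le2\exp(-\gamma_dt^{2/d}/4).
\]
The logarithm of the left-hand side is asymptotic to $-(d!\,t)^{2/d}/2$. So $\gamma_d\le2(d!)^{2/d}\le2d^2$.
\end{proof}

\subsection{Dependent random variables}\label{sec:LSI}

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
Put $W_0=|f-\E f|$ and $W_k=|\nabla^kf|_\op$ for $k\ge1$. For a function $g$, let $\hh^+g(x)$ be the vector with entries $\max_y(g(x)-g(x^{i\to y}))$. We first check the following signed version of a recursion from \cite{GSS}:
\begin{equation}\label{eq:rec}
|\hh^+W_k|\le W_{k+1}.
\end{equation}
Fix $x$, and choose $\eta^1,\dots,\eta^k$ of length at most one such that $g=\nabla^kf(\cdot)[\eta^1,\dots,\eta^k]$ satisfies $g(x)=W_k(x)$. For $k=0$ take $g=\pm(f-\E f)$. Then $g\le W_k$ everywhere. For any points $y_i$ and numbers $a_i\ge0$ with $\sum_ia_i^2\le1$, put $\eta_i=a_i(\delta_{x_i}-\delta_{y_i})$. We get
\[
\sum_ia_i\big(W_k(x)-W_k(x^{i\to y_i})\big)\le\sum_ia_i\big(g(x)-g(x^{i\to y_i})\big)\le W_{k+1}(x),
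\]
because the middle expression is $\nabla^{k+1}f(x)[\eta^1,\dots,\eta^k,\eta]$, up to the sign if $k=0$. This proves \eqref{eq:rec}.

Write $s=\sqrt2\sigma$. Since $\sum_i\E\Var(g\mid X_j,j\ne i)\le\E|\hh^+g|^2$, the LSI gives $\Ent_\mu(g^2)\le s^2\E|\hh^+g|^2$. By Jensen's inequality, $\Ent_\mu(g^2)\ge r^2\E g^2$ whenever $\mu(g\ne0)\le e^{-r^2}$. Taking $g=(W_k-u)_+$ and using \eqref{eq:rec}, we find that for $r>0$
\begin{equation}\label{eq:small}
\mu(W_k>u)\le e^{-r^2}\quad\Longrightarrow\quad\|(W_k-u)_+\|_2\le\frac sr\,\|W_{k+1}\one_{\{W_k>u\}}\|_2 .
\end{equation}

Let $W_k^*$ be the decreasing rearrangement of $W_k$ on $(0,1)$, and set
\[
u_k(r)=W_k^*(e^{-r^2}),\qquad N_k(r)=\Big(e^{r^2}\int_0^{e^{-r^2}}W_k^*(z)^2\,dz\Big)^{1/2}\ge u_k(r).
\]
Minkowski's inequality and \eqref{eq:small} give $N_k-u_k\le sN_{k+1}/r$. Moreover, $(N_k^2)'=2r(N_k^2-u_k^2)$ almost everywhere. Hence
\[
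N_k'\le2r(N_k-u_k)\le2sN_{k+1}.
\]
Let $n_k=N_k(0)=\|W_k\|_2$ for $k<d$ and $n_d=L_d\ge N_d$. Integrating $d$ times gives $N_0(r)\le\sum_{k=0}^d(2sr)^kn_k/k!$. The LSI implies the Poincar\'e inequality with constant $\sigma^2$ (see \cite{DSC}), so $n_0\le\sigma n_1$. For $r\ge1$ we conclude that
\begin{equation}\label{eq:L2}
\PP(W_0>N_0(r))\le e^{-r^2},\qquad N_0(r)\le\sum_{k=1}^d\frac{(3sr)^k}{k!}n_k .
\end{equation}

It remains to pass from $n_k$ to $b_k$. For $1\le k<d$, use \eqref{eq:small} with $u=e^kb_k$ and $r=\sqrt k$ to get $n_k\le e^kb_k+sn_{k+1}/\sqrt k$. Iterating, and using $l^{-1/2}\le\sqrt j/l$ for $l\le j$, we obtain
\[
n_k\le\sum_{j=k}^de^jb_j\,(s\sqrt j)^{j-k}\frac{(k-1)!}{(j-1)!}.
\]
Insert this into \eqref{eq:L2}. Since $j/k\le\binom jk$, the coefficient of $b_j$ is at most
\[
\frac{(es)^j}{j!}\sum_{k=1}^j\frac jk(3r)^k(\sqrt j)^{j-k}\le\frac{\big(es(3r+\sqrt j)\big)^j}{j!},
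\]
and $es\le4\sigma$.
\end{proof}

\section{Bernstein's inequality and the hypercube: Proofs}\label{sec:applproofs}

\begin{proof}[Proof of Corollary~\ref{cor:bern}]
Let $\Delta_i(y)=M_i(X_{<i},y)-M_{i-1}(X_{<i})$ and $S_i^2=\sum_{j\le i}\int\Delta_j^2\,d\mu_j$. Then $|\Delta_i|\le K_0:=K-L_2$ and $\E S_n^2=V$. If $\eta$ is adapted and bounded, then $\eta_i$ has mass zero and $(X_j)_{j>i}$ is independent of $\F_i$. Therefore
\begin{equation}\label{eq:first}
\E\nabla^1f(X)[\eta]=\E\sum_i\int\Delta_i\,d\eta_i .
\end{equation}

Suppose that $\PP(|f-\E f|\ge t)\ge2e^{-q}$, which forces $q\ge\log2$, and take $\eta$ from Proposition~\ref{prop:stop} with $d=2$. By \eqref{eq:psi}, $\min(w,w^2)\le4\psi_\infty(w)$ for $w\ge0$. We use the Cauchy--Schwarz inequality where $w_i\le1$ and the bound $|\Delta_i|\le K_0$ where $w_i>1$. This gives
\[
|\E\nabla^1f(X)[\eta]|\le\E\sum_i\int|\Delta_i|\,w_i\,d\mu_i\le2\sqrt{Vq}+4K_0q .
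\]
Now \eqref{eq:stop} yields $t\le4\sqrt{Vq}+8K_0q+9.45L_2q$, which proves \eqref{eq:bern}. Integrating, we get $\|f-\E f\|_p\le C(\sqrt{Vp}+Kp)$.

For the reverse inequality we may assume that $V>K^2p$. Let $\vartheta=\sqrt{p/V}$ and
\[
\eta_i=\vartheta\,\one_{\{S_i^2\le V\}}\,\Delta_i\,\mu_i .
\]
This direction is $\F_{i-1}$-measurable in its $i$-th component, and $\|\eta_i\|\le\vartheta K\le1$. By \eqref{eq:psi}, the sum in \eqref{eq:adm} is at most $\vartheta^2V=p$, so $\eta$ is $p$-admissible. The increments of $S_i^2$ are at most $K^2\le V/2$. Hence \eqref{eq:first} gives
\[
\Lambda_1(p)\ge\vartheta\,\E\min(S_n^2,V/2)\ge\tfrac12\sqrt{Vp}\;\PP(S_n^2\ge V/2).
\]
Burkholder's inequality for the predictable square function \cite{Bur} states that $\|S_n\|_4\le C\|f-\E f\|_4$. By the upper bound just proved, this is at most $C\sqrt V$. The Paley--Zygmund inequality then gives $\PP(S_n^2\ge V/2)\ge c$. Finally, \eqref{eq:lower} for $f-\E f$ and $d=2$ shows that $\sqrt{Vp}\le C(\|f-\E f\|_p+pL_2)$.
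\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Every direction on the hypercube has the form $\eta_i=a_i(\delta_1-\delta_{-1})$. For such $\eta$ we have $\|\eta_i\|=|a_i|$ and $\nabla^kf(x)[\eta]=2^k\langle\partial^{(k)}f(x),a^{\otimes k}\rangle$. Rescaling $a$ shows that
\begin{equation}\label{eq:scale}
\lambda_k(q)\le(q/p)^{k/2}\lambda_k(p)\qquad(q\ge p).
\end{equation}

Let $\Sigma$ denote the right-hand side of \eqref{eq:cube}, and let $q\ge p$. Conditioning on $U_1,\dots,U_n$, we see that the direction in Proposition~\ref{prop:stop} satisfies $|\E\nabla^kf(X)[\eta]|\le2^k\lambda_k(9q)$. By \eqref{eq:stop} and \eqref{eq:scale},
\[
\PP\big(|f-\E f|>C_d(q/p)^{d/2}\,\Sigma\big)\le2e^{-q}\qquad(q\ge p).
\]
Integration gives $\|f-\E f\|_p\le C_d\Sigma$.

Conversely, let $a$ be as in the definition of $\lambda_k(p)$. The corresponding direction has $w_i=2\E[|a_i|\mid\F_{i-1}]$, so $\psi_p(w_i)\le2\E[a_i^2\mid\F_{i-1}]$ by \eqref{eq:psi}. Hence $\eta/3$ is $p$-admissible and $\lambda_k(p)\le(3/2)^k\Lambda_k(p)$. Now \eqref{eq:lower}, applied to $f-\E f$, completes the proof of \eqref{eq:cube}.

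To obtain \eqref{eq:bonami}, use the upper bound in \eqref{eq:cube} at $q$, then \eqref{eq:scale}, and then the lower bound in \eqref{eq:cube} at $p$. The remainder is absorbed because $(q/p)^{(d-1)/2}p^{d/2}\le q^{d/2}$.
\end{proof}

\end{document}
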